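\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\dn}[1]{[\![#1]\!]}

\begin{document}

\title[Sharp uniform estimates at low Mach number]{Sharp uniform estimates in the low Mach number limit of the full Navier--Stokes equations}
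\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full Navier--Stokes equations on $\R^d$ or $\T^d$ with general initial data and large temperature variations. We prove that solutions exist and are bounded on a time interval independent of the Mach, Reynolds and P\'eclet numbers, with no loss of derivatives, for every real Sobolev index $s>1+d/2$, every dimension and every thermodynamically stable equation of state. The pressure and the velocity are only required to be bounded in $H^s$. The temperature is measured in $H^s$ with an explicit Fourier weight, which is shown to be optimal. This improves two theorems of T.~Alazard and covers general gases in the plane, which he left open. For $d\ge3$ we also justify the low Mach number limit in $\R^d$ without any assumption of decay at infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

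In a slow flow of a heat-conducting fluid, sound waves oscillate on a short time scale, while the temperature is transported and diffused on a long one. When the temperature varies by an amount of order one, the two motions stay coupled: the temperature sets the speed of sound, and thermal expansion generates sound. This paper determines how much regularity this coupling costs.

\subsection{The equations}
On $\DD=\R^d$ or $\T^d$, consider
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho v)=0,\\
&\partial_t(\rho v)+\dv(\rho v\otimes v)+\eps^{-2}\nabla P=\mu\dv\Sigma,\\
&\partial_t(\rho e)+\dv(\rho ev)+P\dv v=\kappa\dv(k\nabla\cT)+\eps^{1+\alpha}\mu\,\Sigma:\nabla v,
\end{aligned}\right.
\end{equation}
where $\Sigma=\zeta(\nabla v+\nabla v^t)+\eta(\dv v)I$. Here $\eps\in(0,1]$ is the Mach number, and $\mu,\kappa\in[0,1]$ are the inverse Reynolds and P\'eclet numbers. As in \cite{A1} we allow any $\alpha\ge0$; the usual scaling gives $\alpha=1$.

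\begin{assu}\label{assu}
The quantities $\rho,e,k,\zeta,\eta$ are smooth functions of $(P,\cT)$ on a convex open set $\mathcal U\subset(0,\infty)^2$. There is an entropy $S$ with $\cT\,dS=de+P\,d(1/\rho)$. Finally $\rho$, $\rho_P$, $k$, $\zeta$,
\[
\lambda:=2\zeta+\eta\quad\text{and}\quad C_V:=\cT(S_\cT-S_P\rho_\cT/\rho_P)
\]
are positive. Subscripts denote partial derivatives in the variables $(P,\cT)$.
\end{assu}

The Gibbs relation gives $S_P=\rho_\cT/\rho^2$, hence $S_\cT>0$. The expansion produced by a unit of heat is
\[
\chi:=-\rho_\cT/(\rho^2\cT S_\cT).
\]
No sign is imposed on $\chi$. For a perfect gas, $\chi$ is a constant multiple of $1/P$, so that $\chi_\cT\equiv0$. We fix a reference state $(\underline P,\underline\cT)\in\mathcal U$, at which $S=0$, and write
\[
P=\underline P+\eps p,\qquad \cT=\underline\cT+\theta .
\]

Uniform existence results for classical solutions go back to Klainerman and Majda \cite{KM}. M\'etivier and Schochet \cite{MS} treated the non-isentropic Euler equations with general data. For \eqref{NS}, the basic result is due to Alazard \cite{A1}. He proved that, for a perfect gas and an integer $s>1+d/2$, data $(p_0,v_0,\theta_0)$ bounded in $H^{s+1}$ give solutions bounded in $H^s$ on a time interval independent of $(\eps,\mu,\kappa)$. His refined statement propagates the norm
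\begin{equation}\label{oldnorm}
\n{(p,v,\theta)}_{H^s}+\nu\n{(\eps p,\eps v,\theta)}_{H^{s+1}},\qquad \nu:=\sqrt{\mu+\kappa}.
\end{equation}
In \cite{A2} he extended the analysis, at the same regularity, to general gases with $\rho_\cT<0$. The plane $\R^2$ is excluded there; see \cite[Remark 2.6]{A2}. For recent work on domains with boundary we refer to Sun \cite{Sun} and to Gu, Jiang, Ju and Ou \cite{GJJO}.

\subsection{Uniform stability}
Introduce the weight
\[
m(\xi):=1+\min\bigl\{\eps^{-1},\ \kappa|\xi|+\eps\mu\kappa|\xi|^2\bigr\},\qquad \n u_{H^\sigma_m}:=\n{m(D_x)u}_{H^\sigma}.
\]
By a solution on $[0,T]$ we mean one such that $(p,v,\theta)\in C^0([0,T];H^s)$ and $(\mu v,\kappa\theta)\in L^2(0,T;H^{s+1})$.

\begin{theorem}\label{main}
Let $d\ge1$, let $s>1+d/2$ be real, let $\mathcal K\subset\mathcal U$ be compact and let $M_0>0$. There exist $T,M>0$ and a compact set $\mathcal K'\subset\mathcal U$ with the following property. For all $(\eps,\mu,\kappa)\in(0,1]\times[0,1]^2$ and all data such that $(P_0,\cT_0)$ takes its values in $\mathcal K$ and
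\begin{equation}\label{data}
\n{(p_0,v_0)}_{H^s}+\n{\theta_0}_{H^s_m}\le M_0,
\end{equation}
the system \eqref{NS} has a unique solution on $[0,T]$. The pair $(P,\cT)$ takes its values in $\mathcal K'$, and for $t\in[0,T]$,
\begin{equation}\label{concl}
\n{(\nabla p,\nabla v)(t)}_{H^{s-1}}+\n{(\theta,\eps p)(t)}_{H^s_m}\le M .
\end{equation}
If $\DD\ne\R$, then also $\n{v(t)}_{L^\infty}\le M$. If
\begin{equation}\label{E}
\chi_\cT\equiv0\quad\text{(as for a perfect gas)},\qquad\text{or}\qquad \DD=\R^d\text{ with }d\ge3,
\end{equation}
then also $\n{(p,v)(t)}_{H^s}\le M$.
\end{theorem}

The weight cannot be lowered in any regime of the parameters.

\begin{theorem}\label{sharp}
Let $\DD=\T^d$, $s>1+d/2$ and $\rho_\cT(\underline P,\underline\cT)\neq0$. There is $c>0$ with the following property. Let $K>0$, and let $(\eps,\mu,\kappa)$ and $\xi\in\mathbb Z^d$ run through any sequence along which $m(\xi)\to\infty$. Then $\tau:=1/(\kappa|\xi|^2)\to0$, and the solutions with data
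\[
p_0=0,\qquad v_0=0,\qquad \theta_0=K|\xi|^{-s}m(\xi)^{-1}\cos(\xi\cdot x)
\]
satisfy $\liminf\,\sup_{t\le\tau}\n{(\nabla p,\nabla v)(t)}_{H^{s-1}}\ge cK$.
\end{theorem}

Since $K$ is arbitrary, the uniform bound on $(\nabla p,\nabla v)$ fails if $m$ is replaced in \eqref{data} by any even weight $m'\ge1$ with $\inf m'/m=0$, the infimum being over $\xi$ and the parameters.

\begin{remark}
\textbf{i.} One has $m\lesssim1+\nu\sqrt\kappa\,|\xi|$, so \eqref{data} follows from a bound on \eqref{oldnorm}. No extra derivative is asked of $p_0$ or $v_0$, and none of $\theta_0$ when $\kappa=0$, whatever the viscosity. For $d=3$, data bounded in $H^s\times H^s\times H^{s+1}$ with $s>5/2$ are allowed, in place of $H^4\times H^4\times H^4$. The condition $s>1+d/2$ is the classical one for the Euler equations, which are included.

\textbf{ii.} Without \eqref{E}, the uniform $L^2$ bound on $(p,v)$ is false in general; see Remark \ref{noL2}.

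\textbf{iii.} The paper \cite{A2} also allows a prescribed heat source, and data $(p_0,v_0)$ that are not uniformly bounded in $L^2$. We do not consider these extensions.
\end{remark}

The proof rests on a splitting $S=\vs+\eps z$ of the entropy, where $\vs$ solves an auxiliary parabolic equation. The slow part $\vs$ produces an expansion of size $\kappa\Delta\vs$ and a viscous pressure of size $\eps\mu\kappa\Delta\vs$, which explains the form of $m$. Once these are subtracted, the remaining unknowns satisfy a single energy estimate, valid at all frequencies. We differentiate with fractional powers of the acoustic operator, where \cite{MS} uses integer powers, and we absorb the errors by the damping of sound, whose role was brought out in \cite{A1}. In the plane, the missing control of $v$ comes from an estimate intermediate between $L^2$ and $\dot H^1$.

\subsection{The low Mach number limit}
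The formal limit of \eqref{NS} is
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\dv v=\kappa\chi\dv(k\nabla\theta),\\
&\rho(\partial_tv+v\cdot\nabla v)+\nabla\mathsf p=\mu\dv\Sigma,\\
&\rho\cT S_\cT(\partial_t\theta+v\cdot\nabla\theta)=\kappa\dv(k\nabla\theta),
\end{aligned}\right.
\end{equation}
with coefficients evaluated at $(\underline P,\underline\cT+\theta)$. The convergence theorems of \cite{MS,A1} require the entropy or the temperature to approach its reference value at a prescribed rate as $|x|\to\infty$. For $d\ge3$ this is unnecessary.

\begin{theorem}\label{conv}
Let $d\ge3$, $s>1+d/2$ and $(\eps_n,\mu_n,\kappa_n)\to(0,\mu,\kappa)$. Let $(p_n,v_n,\theta_n)$ be corresponding solutions, bounded in $L^\infty(0,T;H^s(\R^d))$, with $(P_n,\cT_n)$ in a fixed compact subset of $\mathcal U$. Then $p_n\to0$ in $L^2(0,T;H^{s'}_{\rm loc})$ for all $s'<s$, and a subsequence of $(v_n,\theta_n)$ converges in the same spaces to a solution of \eqref{limit}.
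\end{theorem}

This applies to all the solutions given by Theorem \ref{main} on $\R^d$, $d\ge3$. The statement is false for $d=1$ (Remark \ref{oneD}). We do not know whether it holds for $d=2$.

\section{The main estimate}

\subsection{Changes of variables}
Set $D=\partial_t+v\cdot\nabla$, $\phi=(\theta,\eps p)$, $w=\dv v$ and $\Omega=\curl v=(\partial_iv_j-\partial_jv_i)$. A \emph{coefficient} is a smooth function of $\phi$, independent of the parameters; $\gamma$ denotes an arbitrary one. We use the positive coefficients
\[
a=\frac{\rho\cT S_\cT}{\rho_PC_V},\qquad b=\frac1\rho,\qquad g=\frac1{\rho\cT},\qquad c_1=\frac k{S_\cT},\qquad c_2=k\cT .
\]
With $H=\dv(k\nabla\theta)$ and $\Phi=\eps^\alpha\mu\,\Sigma:\nabla v$, the system \eqref{NS} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\eps Dp+aw=a\chi(\kappa H+\eps\Phi),\\
&Dv+\eps^{-1}b\nabla p=\mu b\dv\Sigma,\\
&DS=g(\kappa H+\eps\Phi).
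\end{aligned}\right.
\end{equation}
The map $(P,\cT)\mapsto(P,S)$ is a diffeomorphism of $\mathcal U$ onto its image, and $k\nabla\theta=c_1\nabla S+\eps c_2\chi\nabla p$. Hence
\[
H=c_1\Delta S+\eps c_2\chi\Delta p+\fq,
\]
where $\fq$ is a sum of terms $\gamma\,\partial\phi\,\partial\phi$.

\subsection{Slow and fast components}
Let $\jmath$ be smooth and radial, with $0\le\jmath\le1$, $\jmath=1$ for $|\xi|\le1$ and $\jmath=0$ for $|\xi|\ge2$. Put
\[
J_r=\jmath(rD_x),\qquad \ell=\eps\nu\sqrt\kappa,\qquad J=J_\ell .
\]
At $|\xi|=1/\ell$, the quantity $\kappa|\xi|+\eps\mu\kappa|\xi|^2$ equals $\eps^{-1}(\sqrt\kappa/\nu+\mu/\nu^2)$, which lies between $\eps^{-1}$ and $2\eps^{-1}$. Therefore
\begin{equation}\label{weight}
\begin{aligned}
&m\approx1+\kappa|\xi|+\eps\mu\kappa|\xi|^2\lesssim1+\nu\sqrt\kappa|\xi|&&\text{if }\ell|\xi|\le2,\\
&m=1+\eps^{-1}&&\text{if }\ell|\xi|\ge1 .
\end{aligned}
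\end{equation}
Given a solution with values in $H^\infty$, define $\vs$ by the linear problem
\begin{equation}\label{slow}
D\vs=g(\kappa W+\eps\Phi),\qquad W:=c_1\Delta\vs+J\fq,\qquad \vs(0)=JS(0).
\end{equation}
Set $z=(S-\vs)/\eps$ and $Y=(H-W)/\eps$, so that
\begin{equation}\label{zY}
Dz=\kappa gY,\qquad Y=c_1\Delta z+c_2\chi\Delta p+\eps^{-1}(1-J)\fq .
\end{equation}
The slow expansion and the slow pressure are
\[
V=\chi J(\kappa W),\qquad
\Pi=\begin{cases}\eps\mu J(\lambda\chi\kappa W)&\text{if }\mu>\kappa,\\0&\text{if }\mu\le\kappa.\end{cases}
\]
The fast components are $z$, $h:=w-V$ and $\pi:=p-\Pi$. The last one is modelled on the effective viscous flux \cite{Hoff}.

\subsection{The a priori bound}
We write $L^qH^\sigma$ for $L^q(0,T;H^\sigma)$, and set
\begin{align*}
X(T)={}&\sup_{[0,T]}\Bigl\{\n{(\nabla p,\nabla v)}_{H^{s-1}}+\n\phi_{H^s_m}+\n z_{H^s}+\kappa\n\vs_{H^{s+1}}+\n v_{L^\infty}\Bigr\}\\
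&+\sqrt\kappa\,\n Y_{L^2H^{s-1}}+\sqrt\mu\,\n h_{L^2H^s}.
\end{align*}
If $\DD=\R$ and $\chi_\cT\not\equiv0$, the term $\n v_{L^\infty}$ is omitted. It is used only in \S\S\ref{lowv}--\ref{vort}, which are not needed in that case. Fix compact sets $\mathcal K_1,\mathcal K'\subset\mathcal U$ such that $\mathcal K$ and the reference state are interior to $\mathcal K_1$, and $\mathcal K_1$ is interior to $\mathcal K'$.

\begin{proposition}\label{apriori}
Given $M_0$, there is $M_1$ such that, for every $M$, the following holds when $\sqrt T+\eps$ is small enough in terms of $M_0$ and $M$. Consider an $H^\infty$ solution on $[0,T]$ satisfying \eqref{data} and $X(T)\le M$, with $(P,\cT)$ in $\mathcal K'$ and $(P_0,\cT_0)$ in $\mathcal K_1$. Then $X(T)\le M_1$, and $(P,\cT)$ stays in a compact subset of the interior of $\mathcal K'$. Under \eqref{E}, one also has $\n{(p,v)}_{L^\infty L^2}\le M_1$.
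\end{proposition}

The proof occupies Sections \ref{prelim}--\ref{low}, where such a solution is fixed.

\begin{nota}
Constants $C_0$ and $c>0$ depend only on $M_0$, $s$, $d$, $\mathcal K'$ and the fluid. Constants $C$ may also depend on $M$. Put $\delta=\sqrt T+\eps$. We take $\delta$ so small that $\delta C\le1$ for each of the finitely many constants $C$ that occur. We write
\[
f=O(H^\sigma)\ \text{ if }\ \n f_{L^\infty H^\sigma}\le C,\qquad
f=o(H^\sigma)\ \text{ if }\ \n f_{L^2H^\sigma}\le\delta C .
\]
Every $O(H^\sigma)$ is an $o(H^\sigma)$. The goal is to prove $X(T)\le C_0$.
\end{nota}

\section{Localization in frequency}\label{prelim}

\subsection{Preliminaries}
Let $(\Delta_j)_{j\ge-1}$ be a Littlewood--Paley decomposition. We recall some standard consequences of Bony's decomposition; see \cite[Chapter 2]{BCD} and \cite[Section 3]{A1}. First,
\begin{equation}\label{prod}
\n{fu}_{H^\sigma}\lesssim\n f_{H^r}\n u_{H^\sigma}\qquad(r>d/2,\ |\sigma|\le r).
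\end{equation}
Since $s>3/2$, this covers $H^{s-1}\cdot H^{s-2}\subset H^{s-2}$ and $H^s\cdot H^{s-3}\subset H^{s-3}$. Next, if $L$ belongs to a bounded family of Fourier multipliers with symbols of order $0$, and $1-s<\sigma\le s$, then
\begin{equation}\label{comm}
\n{[f,L]u}_{H^\sigma}+\bigl\lVert\,2^{j\sigma}\n{[f,\Delta_j]u}_{L^2}\bigr\rVert_{\ell^2_j}\lesssim\n{\nabla f}_{H^{s-1}}\n u_{H^{\sigma-1}} .
\end{equation}
The weight $m$ is radial and nondecreasing, and $m(2\xi)\le4m(\xi)$. The dyadic proofs of the tame estimates therefore apply to $H^\sigma_m$, uniformly in the parameters. For $\sigma>0$ and $F(0)=0$ they give
\begin{equation}\label{tame}
\begin{gathered}
\n{fu}_{H^\sigma_m}\lesssim\n f_{L^\infty}\n u_{H^\sigma_m}+\n u_{L^\infty}\n f_{H^\sigma_m},\\
\n{F(u)}_{H^\sigma_m}\le C_F(\n u_{L^\infty})\n u_{H^\sigma_m}.
\end{gathered}
\end{equation}
In particular $\n{S(0)}_{H^s_m}\le C_0$, and $X(0)\le C_0$ by \eqref{weight}.

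We also use the Chemin--Lerner norms $\n u_{\widetilde L^qH^\sigma}=\lVert2^{j\sigma}\n{\Delta_ju}_{L^qL^2}\rVert_{\ell^2_j}$. If multiplication by $f(t)$ has norm at most $R$ on $H^{\sigma-\epsilon}$ and $H^{\sigma+\epsilon}$ for all $t$, with $\epsilon>0$, then it has norm $\lesssim R$ on $\widetilde L^qH^\sigma$. Indeed,
\[
2^{j\sigma}\n{\Delta_j(f\Delta_iu)}_{L^2}\lesssim R\,2^{-\epsilon|i-j|}\,2^{i\sigma}\n{\Delta_iu}_{L^2}.
\]

\subsection{Transport and diffusion}
The following is a version of the usual dyadic estimate \cite[Chapter 3]{BCD}.

\begin{lemma}\label{TD}
Let $\beta$ be a positive coefficient, $n\in[0,1]$, and $Du-n\beta\Delta u=f$. With $R_j=[v,\Delta_j]\cdot\nabla u+n[\Delta_j,\beta]\Delta u$,
\begin{equation}\label{block}
\n{\Delta_ju(t)}_{L^2}\lesssim e^{-cn4^jt}\n{\Delta_ju(0)}_{L^2}+\int_0^te^{-cn4^j(t-t')}\n{\Delta_jf+R_j}_{L^2}\,dt'.
\end{equation}
If $u=O(H^{s-1})$ and $f=f'+nf''+o(H^{s-1})+n\,O(H^{s-2})$, then
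\begin{equation}\label{TD2}
\n u_{L^\infty H^{s-1}}\le C_0\bigl(\n{u(0)}_{H^{s-1}}+\n{f'}_{\widetilde L^1H^{s-1}}+\n{f''}_{\widetilde L^\infty H^{s-3}}\bigr)+\delta C .
\end{equation}
When $f'=f''=0$, the same bound holds for $\sqrt n\,\n u_{L^2H^s}$.
\end{lemma}

\begin{proof}
The block $u_j=\Delta_ju$ solves $Du_j-n\beta\Delta u_j=\Delta_jf+R_j$. Moreover $-\int\beta u_j\Delta u_j\ge(c4^j-C)\n{u_j}_{L^2}^2$ for all $j\ge-1$. The $L^2$ estimate and $CT\le1$ give \eqref{block}. For the rest, use \eqref{comm} with $\sigma=s-1$ for the first term of $R_j$ and $\sigma=s-2$ for the second. Then apply Young's inequality in time, noting that $\n{e^{-cn4^jt}}_{L^q(0,T)}\lesssim\min\{1,(n4^j)^{-1/q}\}$.
\end{proof}

\subsection{First bounds}
We have $\dv\Sigma=\zeta\Delta v+(\zeta+\eta)\nabla w+O(H^{s-1})$. The divergence and the curl of the momentum equation are thus
\begin{align}
Dw+\eps^{-1}\dv(b\nabla p)-\mu b\lambda\Delta w&=O(H^{s-1})+\mu\,O(H^{s-2}),\label{eqw}\\
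D\Omega+\eps^{-1}\nabla b\wedge\nabla p-\mu b\zeta\Delta\Omega&=O(H^{s-1})+\mu\,O(H^{s-2}).\label{eqO}
\end{align}

\begin{lemma}\label{first}
One has
\begin{gather}
\kappa J\fq=O(H^s),\quad\eps^{-1}(1-J)\fq=O(H^{s-1}),\quad\kappa W=O(H^{s-1}),\label{f1}\\
L(\gamma\kappa W)=\gamma c_1\kappa L\Delta\vs+O(H^s)\qquad\text{for }L=J\text{ and }L=1-J,\label{f2}\\
D\phi=o(H^{s-1}),\qquad\eps\mu\nabla v=o(H^s),\qquad\eps\Phi=o(H^s).\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{tame}, $\fq$ is bounded in $H^{s-1}_m$. With \eqref{weight} and $\kappa\vs=O(H^{s+1})$ this gives \eqref{f1}, and \eqref{f2} then follows from \eqref{comm}. By \eqref{sys}, $D\phi$ is a combination of $w$, $\kappa W$, $\eps\kappa Y$ and $\eps\Phi$, each of which is $o(H^{s-1})$.

Since $\eps m\le2$, the function $\vs=S-\eps z$ is bounded in $H^s_m$. Hence $\eps\mu V=O(H^s)$ by \eqref{f2} and \eqref{weight}, and $\eps\mu w=\eps\mu(h+V)=o(H^s)$. Lemma \ref{TD}, applied to $\eps\Omega$ and \eqref{eqO}, gives $\eps\sqrt\mu\,\Omega=o(H^s)$. Thus $\eps\mu\nabla v=o(H^s)$. Finally $\n{\eps\Phi}_{H^s}\le C\eps\mu\n{\nabla v}_{H^s}$.
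\end{proof}

By \eqref{f3}, $\phi$ varies by at most $\delta C$ along each particle path. This proves the assertion of Proposition \ref{apriori} on the values of $(P,\cT)$. The $L^2$ estimate for $D$, with \eqref{f3} and \eqref{zY}, also gives
\begin{equation}\label{L2slow}
\n{(\phi,z)}_{L^\infty L^2}\le C_0 .
\end{equation}

\section{The slow components}

\subsection{The slow entropy}
Let $\widetilde m(\xi)=m(\xi)\langle\ell\xi\rangle$. By \eqref{weight},
\[
1+\kappa|\xi|\lesssim\widetilde m\lesssim1+\sqrt\kappa|\xi|,\qquad\text{and}\qquad\widetilde m\approx\nu\sqrt\kappa|\xi|\ \text{ for }\ell|\xi|\ge1 .
\]

\begin{lemma}
One has
\begin{gather}
\n\vs_{\widetilde L^\infty H^s}+\kappa\n\vs_{\widetilde L^1H^{s+2}}+\n\phi_{L^\infty H^s}\le C_0,\label{s1}\\
\n{\widetilde m(D_x)\vs}_{L^\infty H^s}+\sqrt\kappa\,\n{\widetilde m(D_x)\vs}_{L^2H^{s+1}}\le C_0.\label{s2}
\end{gather}
\end{lemma}

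\begin{proof}
By \eqref{slow} and Lemma \ref{first},
\begin{equation}\label{eqs}
D\vs-\kappa gc_1\Delta\vs=o(H^s).
\end{equation}
Apply \eqref{block}. By \eqref{comm} with $\sigma=s$, the sequence $2^{js}\n{\Delta_jf+R_j}_{L^2L^2}$ has $\ell^2$ norm at most $\delta C$. Moreover $\n{\widetilde m(D_x)\vs(0)}_{H^s}\lesssim\n{S(0)}_{H^s_m}\le C_0$. Young's inequality and $\widetilde m\lesssim1+\sqrt\kappa|\xi|$ give all the bounds on $\vs$. It follows from them and from \eqref{L2slow} that $S=\vs+\eps z$ and $\eps p$ are bounded in $H^s$ by $C_0+\eps C$. The bound on $\phi$ follows by composition.
\end{proof}

From now on, multiplication by a coefficient has norm at most $C_0$ on $H^\sigma$ for $|\sigma|\le s$. From \eqref{s1}, \eqref{s2} and \eqref{f2} we read off
\begin{equation}\label{s3}
\begin{gathered}
\n V_{L^\infty H^{s-1}}+\n\Pi_{L^\infty H^s}\le C_0,\\
\sqrt\kappa\,\n V_{L^2H^s}+\nu\n{(1-J)\kappa W}_{L^2H^s}\le C_0.
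\end{gathered}
\end{equation}
Thus $(\nabla\pi,h,\nabla z)=O(H^{s-1})$, with initial norm at most $C_0$.

\begin{lemma}\label{corr}
Let $\kappa>0$, and let $E=JD(\gamma W)$ or $E=\Delta J(\gamma\kappa W)$. Then
\begin{equation}\label{EN}
\sqrt\kappa\,\n E_{L^2H^{s-2}}+\eps\mu\sqrt\kappa\,\n E_{L^2H^{s-1}}\le C_0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{s2} and \eqref{weight}, the function $E_0=\kappa J\Delta^2\vs$ satisfies \eqref{EN}. It suffices to show that $E=\gamma'E_0+o(H^{s-2})$ for some coefficient $\gamma'$. Indeed $E=J_{\ell/2}E$, and $\eps\mu\sqrt\kappa J_{\ell/2}$ maps $H^{s-2}$ to $H^{s-1}$ with norm $\lesssim\eps\mu\sqrt\kappa/\ell\le1$.

For the second choice of $E$, apply $\Delta$ to \eqref{f2} and use $\kappa\Delta\vs=O(H^{s-1})$. For the first, write
\[
D(\gamma W)=\gamma c_1\Delta D\vs+\gamma c_1[D,\Delta]\vs+D(\gamma c_1)\Delta\vs+D(\gamma J\fq).
\]
The last three terms are $o(H^{s-2})$ by \eqref{prod}, \eqref{comm} and \eqref{f3}. By \eqref{eqs}, the first is $\gamma'\kappa\Delta^2\vs+o(H^{s-2})$ with $\gamma'=\gamma gc_1^2$. Finally $[J,\gamma']\kappa\Delta^2\vs=O(H^{s-2})$ by \eqref{comm}.
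\end{proof}

\subsection{The equations for the fast components}
Heat conduction damps sound only where $\chi\ne0$, whereas viscosity damps it everywhere. We therefore set
\[
\chi_*=\chi\quad\text{if }\mu\le\kappa,\qquad\chi_*=1\quad\text{if }\mu>\kappa .
\]
Sources are measured in the norm dual to this damping,
\[
\n f_{\sigma,*}:=\nu^{-1}\n f_{L^2H^{\sigma-1}}+\eps\nu\n f_{L^2H^\sigma}.
\]
When $\nu=0$, all the terms measured in this norm vanish.

\begin{proposition}\label{fasteq}
The fast components satisfy
\begin{equation}\label{fast}
\left\{\begin{aligned}
&D\pi+\eps^{-1}ah-\kappa a\chi Y=\chi_*f_1+r_1,\\
&Dh+\eps^{-1}\dv(b\nabla\pi)-\mu b\lambda\Delta h=\chi_*f_2+\sqrt\mu f_3+r_2,\\
&Dz-\kappa gY=0,\qquad Y=c_1\Delta z+c_2\chi\Delta\pi+f_4,
\end{aligned}\right.
\end{equation}
where $\n{r_1}_{L^2H^s}+\n{r_2}_{L^2H^{s-1}}\le C$ and
\[
\n{f_1}_{s,*}+\n{f_2}_{s-1,*}+\n{f_3}_{L^2H^{s-2}}+\sqrt\kappa\,\n{f_4}_{L^2H^{s-1}}\le C_0 .
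\]
\end{proposition}

\begin{proof}
By the definition of $\ell$,
\begin{equation}\label{star}
\n f_{\sigma,*}\lesssim
\begin{cases}\kappa^{-1/2}\n f_{L^2H^{\sigma-1}}&\text{if }\widehat f\text{ is supported in }\{\ell|\xi|\le2\},\\
\eps\nu\n f_{L^2H^\sigma}&\text{if }\widehat f\text{ is supported in }\{\ell|\xi|\ge1\}.\end{cases}
\end{equation}

\noindent\textbf{a)} By \eqref{sys}, the right side of the first equation is
\[
a\chi\bigl(\Phi+\eps^{-1}(1-J)\kappa W\bigr)-D\Pi .
\]
We have $\n\Phi_{s,*}\le\delta C$, since $\Phi=\mu\,O(H^{s-1})$ and $\eps\Phi=o(H^s)$. The next term is handled by \eqref{star} and \eqref{s3}. Both go into $\chi_*f_1$. If $\Pi\neq0$, then $\chi_*=1$ and
\[
D\Pi=\eps\mu\kappa JD(\lambda\chi W)+\eps\mu[v,J]\cdot\nabla(\lambda\chi\kappa W).
\]
The first term goes into $f_1$, by \eqref{star} and \eqref{EN}. The second is $-r_1$. It is estimated by \eqref{comm}, because $\n{\eps\mu\kappa W}_{L^2H^s}\le C$ by \eqref{f2}, \eqref{s2} and \eqref{s3}.

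\noindent\textbf{b)} By \eqref{eqw}, the right side of the second equation is
\[
-DV+\bigl\{\mu b\lambda\Delta V-\eps^{-1}\dv(b\nabla\Pi)\bigr\}+O(H^{s-1})+\mu\,O(H^{s-2}).
\]
We have $DV=\chi\kappa JDW+o(H^{s-1})$, and $\n{\kappa JDW}_{s-1,*}\le C_0$ by \eqref{star} and \eqref{EN}. The braces go into $\sqrt\mu f_3$. If $\mu\le\kappa$, this follows from $\sqrt\mu\,\n V_{L^2H^s}\le C_0$. If $\mu>\kappa$, then $\Pi=\eps\mu(\lambda V+O(H^s))$ by \eqref{f2}. The leading terms cancel, and the braces are $\mu\,O(H^{s-2})$.

\noindent\textbf{c)} By \eqref{zY}, $f_4=c_2\chi\Delta\Pi+\eps^{-1}(1-J)\fq$. Use \eqref{EN} and \eqref{f1}.
\end{proof}

\section{Energy estimates for the fast components}

\begin{proposition}\label{energy}
One has $\sqrt\kappa\,\n Y_{L^2H^{s-1}}+\sqrt\mu\,\n h_{L^2H^s}\le C_0$ and
\[
\n{(\nabla\pi,h,\nabla z)}_{L^\infty H^{s-1}}\le C_0\bigl(1+\n{(\nabla\pi,h,\nabla z)}_{L^\infty H^{-1}}\bigr).
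\]
\end{proposition}

\subsection{Fractional powers of the acoustic operator}\label{frac}
Commuting a Fourier multiplier with \eqref{fast} would create terms of size $\eps^{-1}$. We use instead
\[
A=-a\dv(b\nabla\,\cdot\,),\qquad B=1+A,\qquad\cB=B^{(s-2)/2}.
\]
At each time, $A$ is nonnegative and self-adjoint, with domain $H^2$, for the scalar product $(u,u')=\int uu'a^{-1}dx$. One has $(Au,u')=\int b\nabla u\cdot\nabla u'$ and
\begin{equation}\label{equiv}
C_0^{-1}\n u_{H^\sigma}\le\n{B^{\sigma/2}u}_{L^2}\le C_0\n u_{H^\sigma}\qquad(-s\le\sigma\le s+1).
\end{equation}
For $0\le\sigma\le2$ this follows by interpolation. Larger $\sigma$ are reached by induction, using $A=-ab\Delta-a\nabla b\cdot\nabla$ and \eqref{prod}. Negative $\sigma$ follow by duality.

\begin{lemma}\label{fraccomm}
For $j=0,1$,
\begin{align*}
\n{[D,\cB]u}_{H^j}&\le C(1+\n{D\phi}_{H^{s-1}})\n u_{H^{s-2+j}},\\
\n{[\gamma,\cB]u}_{H^j}&\le C_0\n u_{H^{s-3+j}} .
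\end{align*}
\end{lemma}

\begin{proof}
With summation over repeated indices,
\begin{align*}
[D,B]u&=-(Da)\dv(b\nabla u)-a\dv((Db)\nabla u)\\
&\quad+a\,\partial_iv_l\,\partial_l(b\partial_iu)+a\,\partial_i(b\,\partial_iv_l\,\partial_lu),\\
[\gamma,B]u&=a\dv(bu\nabla\gamma)+ab\nabla\gamma\cdot\nabla u .
\end{align*}
Let $(L,\iota)$ be $(D,0)$ or $(\gamma,1)$. By \eqref{prod}, with the constants of the statement,
\begin{equation}\label{LB}
[L,B]:H^{\sigma+2-\iota}\to H^\sigma\qquad(1-s\le\sigma\le s-2).
\end{equation}
Write $(s-2)/2=n+\beta$, where $n\ge0$ is an integer and $0\le\beta<1$ if $s\ge2$, while $n=0$ and $-1/4<\beta<0$ if $s<2$. Then
\[
[L,\cB]=[L,B^\beta]B^n+B^\beta\sum_{0\le i<n}B^i[L,B]B^{n-1-i}.
\]
The sum is estimated by \eqref{equiv} and by \eqref{LB} with $\sigma=2\beta+2i+j\in[0,s-3]$. It remains to show that $[L,B^\beta]$ maps $H^{2\beta+j-\iota}$ to $H^j$ when $\beta\ne0$. With $R_x=(x+B)^{-1}$, the resolvent formula for $B^\beta$ gives
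\[
[L,B^\beta]=c_\beta\int_0^\infty x^\beta R_x[L,B]R_x\,dx .
\]
By the spectral theorem, for $0<\vartheta<1$,
\[
\int_0^\infty x^{2\vartheta-1}(R_xu,R_xu)\,dx=c'_\vartheta\,(B^{\vartheta-1}u,B^{\vartheta-1}u).
\]
Take $\sigma=j+\beta-1$ if $\beta>0$ and $\sigma=-1/2$ if $\beta<0$. Then $\sigma$ is allowed in \eqref{LB}. The numbers $\vartheta_1=\beta+(j-\sigma)/2$ and $\vartheta_2=1-(j-\sigma)/2$ lie in $(0,1)$ and have sum $1+\beta$. By Cauchy--Schwarz and \eqref{equiv},
\[
\int_0^\infty x^\beta\n{R_xu}_{H^{\sigma+2-\iota}}\n{R_xu'}_{H^{-\sigma}}\,dx\le C_0\n u_{H^{2\beta+j-\iota}}\n{u'}_{H^{-j}} .
\]
With \eqref{LB}, this bounds $([L,B^\beta]u,u')$ as required.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}
\textsc{Step 1:} reduction to $L^2$. Set
\[
G=\cB A\pi,\qquad Q=\cB(ah),\qquad Z=\cB Az,\qquad y=-\cB(abY).
\]
Then $G,Z,y=O(L^2)$ and $Q=O(H^1)$; for $y$, use \eqref{zY} and \eqref{f1}. We claim that
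\begin{equation}\label{conj}
\left\{\begin{aligned}
&DG+\eps^{-1}AQ+\kappa\rho\chi Ay=\chi_*F_1+R_1,\\
&DQ-\eps^{-1}G+\mu\lambda a^{-1}AQ=\chi_*F_2+\sqrt\mu F_3+R_2,\\
&DZ+\kappa(a\cT)^{-1}Ay=R_3,\qquad y=c_1Z+c_2\chi G+F_4,
\end{aligned}\right.
\end{equation}
where $\n{(R_1,R_3)}_{L^2L^2}+\n{R_2}_{L^2H^1}\le C$ and
\[
\n{F_1}_{0,*}+\n{F_2}_{1,*}+\n{F_3}_{L^2L^2}+\sqrt\kappa\,\n{F_4}_{L^2H^1}\le C_0 .
\]
To see this, apply $\cB A$ to the equations for $\pi$ and $z$, and take $F_1=\cB Af_1$. The commutators with $D$ go into $R_1$ and $R_3$, by Lemma \ref{fraccomm} and \eqref{LB}; note that $A\pi$ and $[D,A]\pi$ involve only $\nabla\pi$. So do the commutators with coefficients, since $[\cB A,\gamma]$ maps $H^{s-1}$ to $L^2$, and $\kappa Y$ and $f_1$ are bounded in $L^2H^{s-1}$.

Next multiply the equation for $h$ by $a$, use $ab\Delta h=-a^{-1}A(ah)+O(H^{s-2})$, apply $\cB$, and take $F_2=\cB(af_2)$. The term $\mu[\cB,\lambda/a]A(ah)=\mu\,O(L^2)$ goes into $\sqrt\mu F_3$. The terms $\cB(hDa)$, $[D,\cB](ah)$ and $[\cB,\chi_*](af_2)$ go into $R_2$. Finally,
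\[
-abY=c_1Az+c_2\chi A\pi-abf_4+O(H^{s-1}),
\]
and $[\cB,\gamma]$ maps $H^{s-2}$ to $H^1$. This proves the claim.

\smallskip
\textsc{Step 2:} the energy. Put $G_*=\chi_*G$, $u=\chi_*\nabla Q$ and
\[
\cN=1+\n{(G,\nabla Q,Z)}_{L^\infty L^2}+\sqrt\mu\,\n Q_{L^2H^2}+\sqrt\kappa\,\n y_{L^2H^1}.
\]
Let $\varpi=\nu(1-\eps^2\nu^4\Delta)^{-1/2}$ and $\dn f=\n{\varpi f}_{L^2L^2}$. By Plancherel's theorem,
\begin{gather}
\dn f\le\nu\n f_{L^2L^2},\qquad\eps\nu\dn f\le2\n f_{L^2H^{-1}},\label{d1}\\
\Bigl|\int_0^T\!\!\int Ff\,dx\,dt\Bigr|\lesssim\n F_{0,*}\bigl(\dn f+\dn{\nabla f}\bigr).\label{d2}
\end{gather}
Also $\dn{\gamma f}\le C_0\dn f$, by duality with the norm $\n\cdot_{L^2}+\eps\nu^2\n{\nabla\cdot}_{L^2}$.

Take the scalar products of the three evolution equations in \eqref{conj} with $G$, $AQ$ and $\gamma_0Z$, where $\gamma_0=a\rho\cT c_1/c_2$. The terms in $\eps^{-1}$ cancel, and the two terms in $\kappa$ combine through the last identity in \eqref{conj}:
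\begin{multline*}
\frac12\frac d{dt}\bigl\{(G,G)+(AQ,Q)+(\gamma_0Z,Z)\bigr\}+\mu(\lambda a^{-1}AQ,AQ)+\kappa\Bigl(Ay,\frac\rho{c_2}(y-F_4)\Bigr)\\
=\int\bigl(a^{-1}F_1G_*+b\nabla F_2\cdot u\bigr)dx+\sqrt\mu\,(F_3,AQ)+\mathcal R .
\end{multline*}
Here
\[
|\mathcal R|\le C\bigl(1+\n{D\phi}_{L^\infty}+\n{(R_1,R_3,F_2)}_{L^2}+\n{R_2}_{H^1}\bigr),
\]
so that $\int_0^T|\mathcal R|\le\delta C$. The term in $\kappa$ is at least
\[
c\kappa\n{\nabla y}_{L^2}^2-C_0\kappa\bigl(\n y_{L^2}^2+\n{F_4}_{H^1}^2\bigr).
\]
Integrate in time and use \eqref{equiv} and \eqref{d2}. Since $G_*$, $u$ and $\curl u$ are $O(L^2)$, we obtain
\begin{equation}\label{N}
\cN^2\le C_0\bigl(\cN+\dn{\nabla G_*}+\dn{\dv u}\bigr).
\end{equation}

\smallskip
\textsc{Step 3:} the damping. We use cross terms in the manner of \cite{MN,Ka}. Let $r$ denote any function with $\dn r\le C_0\cN$. By \eqref{d1}, this applies to every $o(L^2)$, and to $\eps$ times each of
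\[
F_1,\ R_1,\ R_3,\ \nabla R_2,\ \nabla(\chi_*F_2),\ \sqrt\mu\,\nabla F_3,\ \kappa Ay,\ \mu\nabla(\lambda a^{-1}AQ).
\]
Hence \eqref{conj} gives
\begin{equation}\label{wave}
\eps Du=\nabla G_*+r,\qquad\eps DG_*=ab\dv u+r,\qquad\eps DZ=r .
\end{equation}
The multipliers $L=\eps\varpi^2\nabla$ form a bounded family of order $0$. By \eqref{comm}, $[v\cdot\nabla,L]$ has norm at most $C$ on $L^2$. So if $\n f_{L^\infty L^2}\le C_0\cN$, integrating $\frac d{dt}\int u\cdot Lf\,dx$ over $[0,T]$ gives
\begin{equation}\label{cross}
\Bigl|\int_0^T\!\!\int\bigl\{\varpi(\eps Du)\cdot\varpi\nabla f-(\varpi\dv u)\,\varpi(\eps Df)\bigr\}dx\,dt\Bigr|\le C_0\cN^2 .
\end{equation}
With $f=G_*$ and \eqref{wave}, this yields
\begin{equation}\label{Gdamp}
\dn{\nabla G_*}+\dn{\eps Du}\le C_0\bigl(\cN+\dn{\dv u}\bigr).
\end{equation}
We claim that $\dn{\dv u}\le C_0\cN$. If $\mu>\kappa$, this is clear from \eqref{d1}, since $\dv u=\Delta Q$ and $\nu^2\le2\mu$. If $\mu\le\kappa$, take
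\[
f=\frac{c_1Z+c_2G_*}{abc_2}=\frac{y-F_4}{abc_2}.
\]
The first expression gives $\n f_{L^\infty L^2}\le C_0\cN$ and $\eps Df=\dv u+r$. The second gives $\dn{\nabla f}\le C_0\cN$, since $\nu^2\le2\kappa$. By \eqref{cross} and \eqref{Gdamp}, $\dn{\dv u}^2\le C_0\cN(\cN+\dn{\dv u})$, and the claim follows.

\smallskip
\textsc{Step 4.} By \eqref{N} and Step 3, $\cN\le C_0$. With \eqref{equiv} this gives the bounds on $Y$ and $h$ in $L^2$ in time. Using $A=-ab\Delta-a\nabla b\cdot\nabla$, it also gives
\[
\n{(\nabla\pi,h,\nabla z)}_{H^{s-1}}\le C_0\bigl(1+\n{(\nabla\pi,h,\nabla z)}_{H^{s-2}}\bigr).
\]
Interpolating $H^{s-2}$ between $H^{-1}$ and $H^{s-1}$ ends the proof.\qed

\section{Low frequency regime and vorticity}\label{low}

\subsection{The acoustic propagator}
Let $\cZ^\vartheta=\dot H^\vartheta\times\dot H^{\vartheta-1}$, with $\dot H^0=L^2$. On the torus we use only $\vartheta=0,1$, and elements of $\dot H^{-1}$ have mean zero. Consider the linear system
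\begin{equation}\label{ac}
D\pi+\eps^{-1}ah=I_1,\qquad\partial_th+\dv(hv)+\eps^{-1}\dv(b\nabla\pi)=I_2 .
\end{equation}
It is a wave equation with smooth coefficients, well posed in $H^1\times L^2$.

\begin{lemma}\label{prop}
For $0\le\vartheta\le1$, the propagator of \eqref{ac} between any two times in $[0,T]$ has norm at most $C_0$ on $\cZ^\vartheta$.
\end{lemma}

\begin{proof}
Let $I_1=I_2=0$. The logarithmic derivative of $\int(b|\nabla\pi|^2+ah^2)$ is bounded by $C(1+\n{D\phi}_{L^\infty})$, which settles $\vartheta=1$. For two solutions,
\[
\frac d{dt}\int\pi h'=\frac1\eps\int(b\nabla\pi\cdot\nabla\pi'-ahh').
\]
The right side is symmetric, so $\int(\pi h'-\pi'h)$ is conserved. This form puts $\cZ^0$ and $\cZ^1$ in duality, which settles $\vartheta=0$. The other cases follow by interpolation.
\end{proof}

By Proposition \ref{fasteq}, the fast components $(\pi,h)$ solve \eqref{ac} with a source $(I_1,I_2)$ bounded by $C$ in $L^2(0,T;L^2\times H^{-1})$. Split the data and the source by $J_1$ and $1-J_1$. Apply Lemma \ref{prop} with $\vartheta=1$ to the first part and with $\vartheta=0$ to the second. We get $\n{(\nabla\pi,h)}_{L^\infty H^{-1}}\le C_0$. Proposition \ref{energy}, \eqref{L2slow} and \eqref{s3} now give
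\begin{equation}\label{fastdone}
\n{(\nabla p,w)}_{L^\infty H^{s-1}}+\n z_{L^\infty H^s}\le C_0 .
\end{equation}
Since $\eps m\le2$, and $m\le3$ for $|\xi|\le1$, the functions $S=\vs+\eps z$ and $\eps p$ are bounded by $C_0$ in $H^s_m$. By \eqref{tame}, so is $\phi$. Thus every term of $X(T)$ is bounded by $C_0$, except for $\n v_{L^\infty}$ and the contribution of $\Omega$. If $\DD=\R$ and $\chi_\cT\not\equiv0$, Proposition \ref{apriori} is proved. We now exclude that case.

\subsection{Low frequencies of the velocity}\label{lowv}

\begin{lemma}\label{Lq}
There is $q\in[2,\infty)$, independent of $M$, such that $\n v_{L^\infty L^q}\le C_0$. Under \eqref{E}, one has $\n{(p,v)}_{L^\infty L^2}\le C_0$.
\end{lemma}

\begin{proof}
If $\DD=\R^2$ and $\chi_\cT\not\equiv0$, let $\vartheta\in(0,s-2]$ be small and $q=2/(1-\vartheta)$. Otherwise let $\vartheta=0$ and $q=2$. In all cases $\dot H^\vartheta\subset L^q$. Let $\PP$ be the Leray projector.

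\noindent\textbf{a)} We first show that $\n{(1-\PP)v}_{L^\infty L^q}\le C_0$. On the torus this follows from \eqref{fastdone}. When \eqref{E} holds or $\DD=\R^2$, we prove the stronger bound
\begin{equation}\label{hom}
\sup_{[0,T]}\n{(p,w)}_{\cZ^\vartheta}\le C_0 .
\end{equation}
Introduce
\begin{equation}\label{flat}
V^\flat=\kappa\dv(\chi k\nabla\theta)-\kappa k\chi_\cT|\nabla\theta|^2=\kappa\chi H+\eps\kappa k\chi_P\nabla p\cdot\nabla\theta .
\end{equation}
Then
\[
V-V^\flat=-\chi(1-J)\kappa W-\eps\kappa\chi Y-\eps\kappa k\chi_P\nabla p\cdot\nabla\theta .
\]
Since $\n{(1-J)f}_{L^2}\le\ell\n{(1-J)f}_{H^1}$, \eqref{s3} gives $\n{V-V^\flat}_{L^2L^2}\le\eps C$. The momentum equation shows that
\[
I_2=\dv\mathcal F-\partial_tV,\qquad\mathcal F:=\mu b\dv\Sigma-v\cdot\nabla v+hv-\eps^{-1}b\nabla\Pi=O(H^{s-2}).
\]
Put $h^\flat=h+J_1(V-V^\flat)$. The pair $(\pi,h^\flat)$ solves \eqref{ac} with sources
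\begin{gather*}
I_1+\eps^{-1}aJ_1(V-V^\flat),\\
(1-J_1)I_2+J_1\dv\mathcal F+\dv\bigl(vJ_1(V-V^\flat)\bigr)-J_1\partial_tV^\flat .
\end{gather*}
Since $\partial_t\phi=o(H^{s-1})$, all these terms are bounded by $C$ in $L^2(0,T;\cZ^0)$, except possibly $J_1\partial_t(\kappa k\chi_\cT|\nabla\theta|^2)$.

This last term is present only if $d\ge2$. Then $s>2$, and $\partial_t(k\chi_\cT|\nabla\theta|^2)$ is bounded by $C$ in $L^2L^1$. Moreover $J_1$ maps $L^1(\R^d)$ to $\dot H^{\vartheta-1}$, because $\vartheta>1-d/2$. For the same reasons, $w-h^\flat=(1-J_1)V+J_1V^\flat$ is bounded by $C_0$ in $L^\infty\dot H^{\vartheta-1}$. In particular the data of $(\pi,h^\flat)$ are bounded by $C_0$ in $\cZ^\vartheta$. Lemma \ref{prop} bounds $(\pi,h^\flat)$ by $C_0$ in $\cZ^0+\cZ^\vartheta$. This gives \eqref{hom} for frequencies $|\xi|\le1$, and \eqref{fastdone} covers the others.

\noindent\textbf{b)} We have $\partial_t\PP(\rho v)=\PP\dv(\mu\Sigma-\rho v\otimes v)$. This vanishes if $d=1$, and is $O(H^{s-2})$ with $H^{s-2}\subset L^q$ if $d\ge2$. Hence $\n{\PP(\rho v)}_{L^\infty L^q}\le C_0$. We conclude by Meyers' argument \cite{Me}. With $\bar\rho=\max_{\mathcal K'}\rho$,
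\[
v=(1-\PP)v+\bar\rho^{-1}\PP(\rho v)+\PP\bigl((1-\rho/\bar\rho)v\bigr).
\]
We have $\max_{\mathcal K'}(1-\rho/\bar\rho)<1$. The norm of $\PP$ is at most $1$ on $L^2$, and by the Riesz--Thorin theorem it is close to $1$ on $L^q$ for small $\vartheta$. So the last term can be absorbed.
\end{proof}

\begin{remark}\label{noL2}
Let $\DD$ be $\R$, $\R^2$ or $\T^d$, let $\kappa=1$, and suppose that $\chi_\cT$ does not vanish. Fix $H^\infty$ data with $\theta_0$ nonconstant. If $(p,v)$ stayed bounded in $L^\infty L^2$ along a sequence $\eps\to0$, a weak limit would satisfy
\[
\dv(v-\chi k\nabla\theta)=-k\chi_\cT|\nabla\theta|^2,
\]
with $\theta$ continuous in time and $\theta(0)=\theta_0$. On these domains, an integrable function that is the divergence of an $L^2$ field has integral zero. Hence $\nabla\theta=0$, a contradiction.
\end{remark}

\subsection{The vorticity}\label{vort}
In \cite{MS,A1} the singular term in \eqref{eqO} is removed by estimating the curl of a weighted velocity. We use the same idea with $\vs$ in place of the entropy. Since $b$ is a function of $(S,P)$, there is a coefficient $\gamma$ such that $\nabla b\wedge\nabla p=\gamma b\,\nabla S\wedge\nabla p$. By $S=\vs+\eps z$ and the momentum equation,
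\[
\eps^{-1}\nabla b\wedge\nabla p=-\gamma\nabla\vs\wedge Dv+O(H^{s-1})+\mu\,O(H^{s-2}).
\]
Let $\Gamma=\gamma\nabla\vs\wedge v=O(H^{s-1})$. By \eqref{eqs} and \eqref{f3},
\[
D\Gamma=\gamma\nabla\vs\wedge Dv+\kappa\gamma gc_1\nabla\Delta\vs\wedge v+o(H^{s-1}).
\]
Hence \eqref{eqO} becomes
\[
(D-\mu b\zeta\Delta)(\Omega-\Gamma)=-\kappa\gamma gc_1\nabla\Delta\vs\wedge v+\mu b\zeta\Delta\Gamma+o(H^{s-1})+\mu\,O(H^{s-2}).
\]
Let $R$ be the supremum over $[0,T]$ of the norms of multiplication by $v$ on $H^{s-3/2}$ and on $H^{s-1/2}$. By \eqref{s1},
\[
\n\Gamma_{\widetilde L^\infty H^{s-1}}+\n{b\zeta\Delta\Gamma}_{\widetilde L^\infty H^{s-3}}+\n{\kappa\gamma gc_1\nabla\Delta\vs\wedge v}_{\widetilde L^1H^{s-1}}\le C_0R .
\]
So \eqref{TD2} and \eqref{fastdone} give $\n{\nabla v}_{L^\infty H^{s-1}}\le C_0(1+R)$.

Write $v=J_rv+(1-J_r)v$ with $0<r\le1$. All derivatives of $J_rv$ are bounded in terms of $r$ and $\n v_{L^q}$, and $\n{(1-J_r)v}_{H^{s-1/2}}\lesssim r^{1/2}\n{\nabla v}_{H^{s-1}}$. By \eqref{prod},
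\[
R+\n v_{L^\infty L^\infty}\le K_r\n v_{L^\infty L^q}+C_0r^{1/2}\n{\nabla v}_{L^\infty H^{s-1}},
\]
with $K_r$ independent of the solution. Choose $r$ small in terms of $C_0$ and use Lemma \ref{Lq}. We get $\n{\nabla v}_{L^\infty H^{s-1}}+\n v_{L^\infty L^\infty}\le C_0$. Proposition \ref{apriori} is proved.\qed

\section{Uniform stability}

\subsection{Local existence}
The following result is classical. We recall the argument to record the uniformity in $\mu$ and $\kappa$.

\begin{lemma}\label{local}
Let $\eps\in[\eps_0,1]$ with $\eps_0>0$. Consider data of $H^s$ norm at most $R$, with $(P_0,\cT_0)$ in a compact subset of $\mathcal U$. There is a unique solution on some interval $[0,T]$. The time $T$, the $L^\infty H^s$ norm and a compact set containing the values of $(P,\cT)$ depend only on $R$, $\eps_0$ and the initial compact set. If the data are in $H^\infty$, so is the solution on $[0,T]$.
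\end{lemma}

\begin{proof}
In the unknown $\psi=(\rho-\rho(\underline P,\underline\cT),v,\theta)$, the system is symmetric hyperbolic-parabolic, with symmetrizer $\operatorname{diag}(1/(\rho\rho_P),\eps^2\rho I,\rho C_V/\cT)$. Smooth data thus have local smooth solutions \cite{Ka}. Let $E_\sigma\approx\n\psi_{H^\sigma}^2$ be the symmetrized energy, and let $\mathcal D_\sigma=\mu\n{\nabla v}_{H^\sigma}^2+\kappa\n{\nabla\theta}_{H^\sigma}^2$. For $\sigma\ge s$, the Kato--Ponce and Moser inequalities give
\[
E_\sigma'+c\,\mathcal D_\sigma\le F(E_s)(1+\mathcal D_s^{1/2})E_\sigma,
\]
with $c$ and $F$ independent of $\mu$, $\kappa$ and $\eps\in[\eps_0,1]$. The case $\sigma=s$ gives the time and the bound, and $\sigma>s$ gives persistence of regularity. The $L^2$ estimate for the difference of two solutions gives uniqueness, and convergence for regularized data. The energy estimate for the dyadic blocks gives $\psi\in\widetilde L^\infty H^s$, hence continuity in $H^s$.
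\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $M=2M_1$ in Proposition \ref{apriori}, where we may assume $X(0)\le M_1$. Choose $T$ and $\eps_0$ so that $\sqrt T+\eps_0$ is as small as that proposition requires. For $\eps\ge\eps_0$ the weight $m$ is bounded, and Lemma \ref{local} gives the result.

Let $\eps\le\eps_0$, and suppose first that the data are in $H^\infty$, with $(P_0,\cT_0)$ in $\mathcal K_1$. The function $X$ is continuous. By Proposition \ref{apriori} and a continuity argument, $X(t)\le M_1$ and $(P,\cT)$ stays in $\mathcal K'$ as long as $t\le T$ and the solution exists. For fixed $\eps$ this bounds $p$ and $\theta$ in $H^s$. It also bounds $v$ in $H^s$, since
\[
\frac d{dt}\int\rho|v|^2\lesssim\eps^{-1}\n{\nabla p}_{L^2}\n v_{L^2}+\n{\nabla v}_{L^2}^2 .
\]
By Lemma \ref{local}, the solution extends to $[0,T]$.

General data are approximated by applying $J_r$ with $r\to0$, which preserves \eqref{data}. For fixed parameters, the corresponding solutions converge in $C^0([0,T];L^2)$ as in Lemma \ref{local}, and the bounds pass to the limit.\qed

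\subsection{Proof of Theorem \ref{sharp}}
Write $N=|\xi|$, $m=m(\xi)$ and $\fa=N^{-s}/m$. From $\eps m\le2$ and $m\le1+2\kappa N^2$ we get $\eps\to0$, $\tau\to0$ and $N\to\infty$. By \eqref{weight}, $m\sqrt\tau\lesssim1$. Far enough along the sequence, the estimates of the previous sections hold on $[0,\tau]$. In this proof, $C$ may depend on $K$, the constants in $O(\cdot)$ do not, and $o(\cdot)$ refers to the limit along the sequence.

By uniqueness, the solution depends only on $t$ and $\xi\cdot x$, so its spectrum lies in $\mathbb Z\xi$. From \eqref{concl}, $s>3/2$ and $\int\rho v=0$ we obtain
\[
\n{\nabla\phi}_{L^\infty}\le CN\fa,\qquad\n{\nabla v}_{L^\infty}\le CN^{1-s},\qquad\n v_{L^\infty}\le CN^{-s},
\]
and $\phi$ differs from its mean by at most $C\fa$. Call a function of time \emph{negligible} if its $L^1(0,\tau)$ norm is $o(\fa)$. By \eqref{f3},
\[
\int_0^\tau\n{\eps\Phi}_{L^1}dt\le CN^{1-2s}\sqrt\tau\le CN^{1-s}\fa,
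\]
so the viscous heating is negligible.

The equation for $\phi$ has the form $D\phi=\gamma w+\gamma'(\kappa H+\eps\Phi)$. Take its Fourier coefficients at $0$ and at $\xi$, and integrate by parts once in $H$. Dropping $v\cdot\nabla\phi$ and freezing the coefficients at the mean of $\phi$ produces errors of size at most $C(N^{1-s}\fa+\fa^2/\tau)$, which are negligible. The mean of $\phi$ is therefore $o(\fa)$, and we may freeze the coefficients at the reference state. With a hat denoting the coefficient at $\xi$, we find, up to negligible terms,
\[
\eps\widehat p\,'+a\widehat w=-a\chi k\,\widehat\theta/\tau,\qquad
(\widehat\theta-\cT\chi\,\eps\widehat p\,)'=-gc_1\widehat\theta/\tau .
\]
Let $R=N^s\sup_{[0,\tau]}(|\widehat p|+|\widehat v|)$, so that $|\eps\widehat p|\le2R\fa$. The second equation gives $\widehat\theta(t)=e^{-gc_1t/\tau}K\fa/2+O(R\fa)+o(\fa)$. Integrating the first, and using $\chi\ne0$, we get
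\begin{equation}\label{lower}
K\fa\lesssim\Bigl|\int_0^\tau\widehat w\,dt\Bigr|+R\fa+o(\fa).
\end{equation}

We claim that the integral is $O(R\fa)+o(\fa)$. If $\eps\mu N\le1$, then $m\le3\kappa N$, and the integral is at most $\tau N^{1-s}R\le3R\fa$. If $\eps\mu N>1$, then $m\le3\eps\mu\kappa N^2$. The component along $\xi$ of the momentum equation in \eqref{NS} gives
\[
\lambda\Bigl|\int_0^\tau\widehat w\,dt\Bigr|\le\frac{\sup|\widehat{\rho v}|+C\tau N^{1-2s}}{\mu N}+\frac{\tau N^{-s}R}{\eps\mu}+C\tau N^{1-s}\fa .
\]
Here $|\widehat{\rho v}|\le O(RN^{-s})+C\fa N^{-s}$, while $1/(\mu N)<\eps\le2/m$ and $\tau/(\eps\mu)\le3/m$. The claim follows. By \eqref{lower}, $K\lesssim R+o(1)$, with a constant independent of $K$.\qed

\section{Decay of the local energy}

We replace the microlocal defect measures of \cite{MS} by the RAGE theorem, applied on time intervals of length $O(\eps)$. For acoustic operators that do not depend on time, this theorem has been used in singular limits by Feireisl and his coauthors; see for instance \cite{FGN}. We need two known results.

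\begin{itemize}
\item[(R)] \cite[Theorem 5.8]{CFKS} If $\mathsf H$ is self-adjoint without eigenvalues and $\mathsf K$ is compact, then $\sup_{\n f\le1}L^{-1}\int_0^L\n{\mathsf Ke^{i\tau\mathsf H}f}^2d\tau\to0$ as $L\to\infty$.
\item[(KT)] \cite{KT} If $d\ge2$ and $U\in L^{(d+1)/2}(\R^d)$, then $-\Delta+U$ has no positive eigenvalue.
\end{itemize}

\begin{lemma}\label{noeig}
Let $d\ge3$ and $s>1+d/2$. Let $a,b$ be positive, with $a-\underline a$ and $b-\underline b$ in $H^s(\R^d)$ for some positive constants $\underline a,\underline b$. Then $A=-a\dv(b\nabla\,\cdot\,)$ has no eigenvalue.
\end{lemma}

\begin{proof}
The operator is nonnegative and injective. If $Af=Ef$ with $E>0$, then $u=\sqrt bf\in H^1$ solves
\[
-\Delta u+Uu=\frac E{\underline a\,\underline b}u,\qquad U=\frac{\Delta\sqrt b}{\sqrt b}+\frac E{\underline a\,\underline b}-\frac E{ab}.
\]
Now $U\in H^{s-2}\subset L^2\cap L^d$ and $2\le(d+1)/2\le d$. So $u=0$ by (KT).
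\end{proof}

\subsection{Proof of Theorem \ref{conv}}
Since $\partial_t\theta_n$ is bounded in $L^\infty H^{s-2}$, we may assume that $\theta_n\to\theta$ in $C^0([0,T];H^{s'}_{\rm loc})$ for all $s'<s$, with $\theta(t)\in H^s$ for every $t$. Let $h_n=\dv v_n-V_n^\flat$, with $V^\flat_n$ as in \eqref{flat}. Since $d\ge3$, $h_n$ is bounded in $L^\infty(H^{s-2}\cap\dot H^{-1})$, and $s-2>1/2$. By \eqref{sys} and \eqref{flat},
\begin{equation}\label{last}
\n{\eps_n\partial_tp_n+a_nh_n}_{L^\infty L^2}+\n{\eps_n\partial_th_n+\dv(b_n\nabla p_n)}_{L^\infty H^{s-4}}\lesssim\eps_n .
\end{equation}
Fix $\varphi\in C_c^\infty(\R^d)$. Let $e_n(t)=\n{\varphi(p_n,h_n)(t)}_{L^2}^2$, extended by $0$ for $t>T$, and
\[
j_L(t)=\limsup_{n\to\infty}\frac1L\int_0^Le_n(t+\eps_n\tau)\,d\tau .
\]

Fix $t<T$. By \eqref{last}, the functions $\tau\mapsto(p_n,h_n)(t+\eps_n\tau)$ are relatively compact in $C^0([0,L];L^2_{\rm loc})$. Every limit solves $\partial_\tau p=-ah$, $\partial_\tau(ah)=Ap$, where the coefficients are those of $(\underline P,\underline\cT+\theta(t))$. Hence $f=p+iA^{-1/2}(ah)$ satisfies $f(\tau)=e^{i\tau\sqrt A}f(0)$.

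The bound on $h$ in $H^{1/2}\cap\dot H^{-1}$ shows that $(1+A)^{3/4}f(0)$ is bounded in $L^2$, independently of $L$ and of the limit chosen. We have $p=\operatorname{Re}f$ and $ah=\operatorname{Im}\sqrt Af$. The operators $\varphi(1+A)^{-3/4}$ and $\varphi\sqrt A(1+A)^{-3/4}$ are compact. By (R) and Lemma \ref{noeig}, $j_L(t)\to0$ as $L\to\infty$.

The $e_n$ are uniformly bounded, so Fatou's lemma gives $\limsup_n\int_0^Te_n\le\int_0^Tj_L$. The right side tends to $0$ by dominated convergence. Thus $(p_n,h_n)\to0$ in $L^2L^2_{\rm loc}$. As this applies to every subsequence, the whole sequence $p_n$ tends to $0$.

After a further extraction, $\dv v_n(t)=h_n(t)+V_n^\flat(t)$ converges in the sense of distributions for almost every $t$. So does $\curl(\rho_nv_n)(t)$, whose time derivative is bounded in $H^{s-3}$. An $L^2$ field $v$ is determined by $\dv v$ and $\curl(\rho v)$, since $\int\rho|v|^2=0$ when both vanish. So the bounded sequence $v_n(t)$ has only one weak limit point in $H^s$, and it converges in $H^{s'}_{\rm loc}$. Dominated convergence and interpolation give the stated convergences.

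The first equation in \eqref{limit} expresses that $h_n\to0$. The other two follow by passing to the limit in the mass and entropy equations, and in the momentum equation tested against divergence-free fields.\qed

\begin{remark}\label{oneD}
Theorem \ref{conv} fails on $\R$, already for a perfect gas with $\mu=\kappa=0$. We use a potential of von Neumann--Wigner type \cite{NW}. Let
\[
\psi(x)=\frac{\sin x}{1+\epsilon^2(2x-\sin2x)^2},\qquad U=1+\psi''/\psi .
\]
Since $(2x-\sin2x)'=4\sin^2x$, the function $U$ is smooth, and it is bounded with all its derivatives by a multiple of $\min\{\epsilon,1/|x|\}$. Thus $\psi,U\in H^\infty$. Fix $\epsilon>0$ so small that $|U|\le1/2$.

Use the Lagrangian mass coordinate $x$, and take $p_0=0$, $v_0=\psi'$ and $\cT_0=\underline\cT(1-U)$. Theorem \ref{main} applies. The entropy does not depend on time, so the equations read
\[
\eps(1-U)\partial_tr+\omega^2\partial_xv=0,\qquad\eps\partial_tv+\partial_xp=0,
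\]
where $\omega>0$ is a constant and $|r-p|\lesssim\eps p^2$. Since $-\psi''=(1-U)\psi$, the quantity
\[
I=\int\bigl\{(1-U)r\psi+i\omega v\psi'\bigr\}\,dx
\]
satisfies $|I'+i\omega I/\eps|\lesssim1$. Hence $|I(t)-e^{-i\omega t/\eps}I(0)|\lesssim t$, where $I(0)\ne0$ is independent of $\eps$. So $\int(1-U)p\psi\,dx$ does not tend to $0$ in $L^2(0,T)$. As $p$ is bounded in $L^\infty L^2$, it does not tend to $0$ in $L^2L^2_{\rm loc}$. The same holds in Eulerian coordinates, because $v$, $\rho$ and $1/\rho$ are bounded.

For $d=2$, potentials in $L^2$ can have positive eigenvalues \cite{IJ}, so the proof of Lemma \ref{noeig} does not apply.
\end{remark}

\end{document}
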